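\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{A short convergence proof of the Blahut-Arimoto algorithm for directed information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Naiss and Permuter that their extension of the
Blahut-Arimoto algorithm computes the maximum of the directed information. The proof covers
every finite-alphabet channel whose feedback is a deterministic function of the output, with any
delay. Its main point is that, once the backward step has turned a posterior $q$ into an input
distribution $r$, the mean of $\log(q/r)$ is the same under all causally conditioned input
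distributions. Arimoto's telescoping sum then applies. No concavity, derivatives, Lagrange
multipliers or general convergence theorem are needed. The proof also shows that, from the
uniform starting point, the error after $k$ iterations is at most $(\log|\cX|)/k$ for every block
length. The same sum shows that the upper bound in the stopping rule is tight and converges.
\end{abstract}

\begin{IEEEkeywords}
Alternating maximization, Blahut-Arimoto algorithm, Causal conditioning, Convergence rate,
Delayed feedback, Directed information.
\end{IEEEkeywords}

\section{Introduction}\label{secIntro}

The capacity of a memoryless channel is $\max_{p(x)}I(X;Y)$ \cite{Shannon}. It is usually
computed by the algorithm of Blahut \cite{Blahut} and Arimoto \cite{Arimoto} (BAA), which updates
an input distribution and a posterior in turn. For channels with memory and feedback, mutual
information gives way to directed information \cite{Massey,Kramer,PWG}, and the quantity to
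compute is
\begin{align}
C_n=\frac1n\max_{r(x^n\|z^{n-d})}I(X^n\to Y^n),\label{Cn}
\end{align}
where the feedback $z_i=f(y_i)$ reaches the encoder with delay $d$. Naiss and Permuter \cite{NP}
extended the BAA to this problem by updating the $n$ factors of $r$ from last to first. Their
main theorem \cite[Theorem 1 and Appendix A]{NP} says that this is an alternating maximization
whose value converges to $C_n$. Their second theorem gives a tight upper bound, which serves as a
stopping rule.

The proof in \cite{NP} rests on a general convergence theorem for alternating maximization, taken
from Yeung \cite{Yeung}. To apply it, one needs the causally conditioned probability mass
functions (PMFs) to form a convex set and the objective to be concave and smooth. One must also
show that the backward step is an exact maximization, which is done through the
Karush-Kuhn-Tucker (KKT) conditions. A second KKT analysis gives the tightness of the upper bound.

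In this paper, all of these ingredients are replaced by one identity and one sum. If the backward
step produces $r$ from $q$, then
\begin{align}
\E_s\log\frac qr=\E_r\log\frac qr\qquad\text{for every causally conditioned PMF } s.\label{key}
\end{align}
This can be read off the update formula, because the exponents in that formula are conditional
probabilities. It follows that the error in iteration $k$ is at most the increase of $\E_s\log q$
in that iteration, for an optimal $s$. Since $q\le1$, these increases have a bounded sum. The
argument is the same for every $f$ and $d$, and it allows zero transition probabilities and
maximizers on the boundary. It also gives an explicit error bound, which the convergence theorem
used in \cite{NP} does not provide.

Let us describe the earlier work on which the proof draws. The telescoping sum, and the resulting
$1/k$ bound for $n=1$, are due to Arimoto \cite{Arimoto}. Csisz\'ar and Tusn\'ady \cite{CT} built
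a general theory on inequalities of this kind. The BAA was later recognized as a proximal, or
mirror descent, method by Matz and Duhamel \cite{Matz}, and He, Saunderson and Fawzi \cite{HSF}
derived its rate from the theory of relative smoothness. For directed information, Asnani,
Permuter and Weissman \cite{APW} carried the approach of \cite{NP} over to action-dependent
feedback, and the algorithm is reviewed in the recent monograph \cite[Section 2.7]{Survey}.

The backward step also has a counterpart in control. It is a form of the soft Bellman recursion
for maximum causal entropy \cite{Ziebart}. For Markov decision processes, (\ref{key}) restates
the known fact that the loss of a policy relative to the soft-optimal one is a divergence; see
\cite[Section 3.1]{Levine} and the related path consistency of \cite{Nachum}. Such recursions are
identified with mirror descent steps in \cite{Moreno,Milosevic}. A proof along those lines would
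need a convex parametrization of the inputs, the identification of the proximal step, a check of
relative smoothness, and a general convergence theorem. Our contribution is to prove (\ref{key})
directly for the update of \cite{NP}, and to observe that with Arimoto's sum it gives both
theorems without any of these steps. We are not aware of an earlier proof of this form, or of an
earlier statement of the error bound for this algorithm.

Section \ref{secPre} fixes the notation and Section \ref{secDescription} recalls the algorithm.
Section \ref{secDerivation} proves the main theorem and states the theorem on the upper bound,
whose proof is in the Appendix.

\section{Preliminaries}\label{secPre}

\subsection{Causal conditioning}

The alphabets $\cX,\cY$ are finite. We fix a block length $n$, a delay $1\le d\le n$, a function
$f$ on $\cY$, and a channel
\begin{align*}
p=p(y^n\|x^n)=\prod_{i=1}^n p_i,\qquad p_i=p(y_i|x^i,y^{i-1}).
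\end{align*}
Let $z_i=f(y_i)$. Before sending $x_i$, the encoder knows the \emph{history}
$h_i=(x^{i-1},z^{i-d})$, where a vector of nonpositive length is empty. An \emph{input PMF} is a
product of conditional PMFs
\begin{align*}
r=r(x^n\|z^{n-d})=\prod_{i=1}^n r_i,\qquad r_i=r(x_i|h_i).
\end{align*}
The letters $s$ and $t$ also denote input PMFs. We regard $p$, $r$ and their factors as functions
of $(x^n,y^n)$. The joint PMF of $(X^n,Y^n)$ is $rp$. We write $\E_r$ for expectation under it,
and $P_r(y^n)=\sum_{x^n}rp$ for the output PMF. Terms of weight zero are omitted from all sums.

Let $\cS=\{(x^n,y^n):p>0\}$, and let $\cS(h_i,x_i)$ be the set of pairs in $\cS$ that agree with
$(h_i,x_i)$. For any conditional PMFs $r_{i+1},\dots,r_n$,
\begin{align}
\sum_{\cS(h_i,x_i)}p\prod_{j>i}r_j
=\sum_{y^{i-d}:\,f(y^{i-d})=z^{i-d}}\ \prod_{j\le i-d}p_j\ \triangleq\ w_i(h_i),\label{weight}
\end{align}
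with $w_i=1$ for $i\le d$. To see this, sum over $y_n,x_n,\dots,y_{i+1},x_{i+1}$ in that order,
and then over the $y_j$ with $i-d<j\le i$, from last to first. Each summation removes one
conditional PMF.

\subsection{Directed information}

For an input PMF $r$ and a conditional PMF $q=q(x^n|y^n)$, define
\begin{align*}
I(r)=\E_r\log\frac{p}{P_r},\qquad \cI(r,q)=\E_r\log\frac qr,\qquad q_r=\frac{rp}{P_r}.
\end{align*}
Here $I(r)$ is the directed information $I(X^n\to Y^n)$, and $q_r$ is the posterior of $X^n$ given
$Y^n$, chosen arbitrarily when $P_r(y^n)=0$. Since $I(r)=H(P_r)+\E_r\log p$ is continuous in the
factors of $r$, the maximum $nC_n=\max_rI(r)$ is attained. Splitting the logarithms gives two
familiar identities, in which both sides may be $+\infty$:
\begin{align}
\E_s\log\frac{p}{P_r}&=\E_s\log\frac p{P_s}+\E_s\log\frac{P_s}{P_r}
=I(s)+D(P_s\|P_r),\label{outdiv}\\
I(r)-\cI(r,q)&=\E_r\log\frac{q_r}{q}
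=\sum_{y^n}P_r(y^n)\,D\big(q_r(\cdot|y^n)\,\|\,q(\cdot|y^n)\big)\ge0.\label{postdiv}
\end{align}
The only outside fact used for the main theorem is that the divergence $D$ is nonnegative.

\section{Description of the algorithm}\label{secDescription}

Algorithm \ref{alg} is the algorithm of \cite{NP} in its general form. For ordinary feedback,
that is, $d=1$ and $f(y)=y$, we have $w_i=\prod_{j<i}p_j$, and the exponent in (\ref{update})
reduces to $p_i\prod_{j>i}r_jp_j$. For $n=1$ it is the classical BAA. The stopping rule uses the
quantity
\begin{align}
I_U(r)=\frac1n\max_{x^d}\sum_{z_1}\max_{x_{d+1}}\cdots\sum_{z_{n-d}}\max_{x_n}\
\sum_{y^n:\,f(y^{n-d})=z^{n-d}}p\log\frac{p}{P_r}.\label{IU}
\end{align}

\begin{algorithm}
\caption{The Naiss-Permuter algorithm for $C_n$, with tolerance $\epsilon>0$.}\label{alg}
\begin{itemize}
\item[(a)] Choose a conditional PMF $q^{(0)}$ that is positive on $\cS$, for example
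$q^{(0)}=|\cX|^{-n}$. Set $k=1$.
\item[(b)] Put $q=q^{(k-1)}$. For $i=n,n-1,\dots,1$ and every $h_i$ with $w_i(h_i)>0$, set
\begin{align}
r_i'(h_i,x_i)&=\prod_{\cS(h_i,x_i)}
\left[\frac{q}{\prod_{j>i}r_j}\right]^{\left(p\prod_{j>i}r_j\right)/w_i(h_i)},\label{update}\\
r_i&=\frac{r_i'(h_i,x_i)}{N_i(h_i)},\qquad N_i(h_i)=\sum_{x_i}r_i'(h_i,x_i).\nonumber
\end{align}
A history with $w_i(h_i)=0$ never occurs; there, let $r_i$ be uniform. Put $r^{(k)}=\prod_ir_i$.
\item[(c)] Put $q^{(k)}=q_{r^{(k)}}$.
\item[(d)] Put $I_L(k)=\frac1n\cI(r^{(k)},q^{(k)})=\frac1nI(r^{(k)})$.
\item[(e)] If $I_U(r^{(k)})-I_L(k)<\epsilon$, output $I_L(k)$. Otherwise increase $k$ by one and
go to (b).
\end{itemize}
\end{algorithm}

All steps are well defined. If $q$ is positive on $\cS$, then by backward induction on $i$ every
bracket in (\ref{update}) is positive and finite, and hence so is $r_i$. The posterior $q_r$ is
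then again positive on $\cS$. Positivity of the starting point is implicit in \cite{NP}, where the
maximization is over $r>0$. It cannot be dropped even for $n=1$: if $q^{(0)}(x|y)=0<p(y|x)$, then
the letter $x$ is never used.

From now on we consider the infinite sequence of iterates, without the stopping rule, and write
\begin{align*}
P_k=P_{r^{(k)}},\qquad \beta=\max_{\cS}\log\frac1{q^{(0)}}.
\end{align*}
For the uniform starting point, $\beta=n\log|\cX|$.

\section{Derivation of the convergence of Algorithm \ref{alg}}\label{secDerivation}

Lemma \ref{lemkey} establishes identity (\ref{key}), and is the only place where the formula in
step (b) is used. Theorem \ref{Thmain} deduces convergence from it. Theorem \ref{Thup} then
justifies the stopping rule.

\begin{lemma}\label{lemkey}
Let $q$ be positive on $\cS$, and let $r$ be obtained from $q$ by step (b). Then, for every input
PMF $s$,
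\begin{align*}
\E_s\log\frac qr=\cI(r,q).
\end{align*}
\end{lemma}

\begin{IEEEproof}
Fix $i$, and let $t$ be any input PMF with $t_j=r_j$ for all $j>i$. The product $t_1\cdots t_i$ is
constant on $\cS(h_i,x_i)$. By (\ref{weight}), the probability of $(h_i,x_i)$ under $t$ is
therefore $t_1\cdots t_i\,w_i(h_i)$. When this is positive, the conditional PMF of $(X^n,Y^n)$
given $(h_i,x_i)$ is exactly the exponent in (\ref{update}). Thus
\begin{align*}
\E_t\left[\log\frac{q}{r_{i+1}\cdots r_n}\,\middle|\,h_i,x_i\right]
=\log r_i'(h_i,x_i)=\log\big(r_i\,N_i(h_i)\big).
\end{align*}
Subtracting $\log(r_1\cdots r_i)$ and averaging, we get
\begin{align*}
\E_t\log\frac qr=\E_t\log\frac{N_i}{r_1\cdots r_{i-1}}.
\end{align*}
The right side is the mean of a fixed function of $h_i$, and the PMF of $h_i$ is
$t_1\cdots t_{i-1}w_i$. Hence $\E_t\log(q/r)$ does not depend on $t_i$.

Starting from $t=s$, we may therefore replace $s_n$ by $r_n$, then $s_{n-1}$ by $r_{n-1}$, and so
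on down to $s_1$, without changing the mean. At the end $t=r$.
\end{IEEEproof}

The main theorem follows.

\begin{theorem}\label{Thmain}
For every channel, delay and feedback function, $nC_n=\max_{r,q}\cI(r,q)$, and Algorithm
\ref{alg} is an alternating maximization of $\cI$: step (b) maximizes over $r$ and step (c) over
$q$. The sequence $I_L(k)$ is nondecreasing and converges to $C_n$. More precisely,
\begin{align}
0\le C_n-I_L(K)\le\frac{\beta}{nK}\qquad\text{for all }K\ge1.\label{rate}
\end{align}
For the uniform starting point, the right side is $(\log|\cX|)/K$.
\end{theorem}

\begin{IEEEproof}
By (\ref{postdiv}), $q_r$ maximizes $\cI(r,\cdot)$ and the maximum is $I(r)$. This gives the
formula for $nC_n$ and the claim about step (c). If step (b) produces $r$ from $q$, then Lemma
\ref{lemkey} gives $\cI(r,q)-\cI(s,q)=\E_s\log(s/r)=D(sp\|rp)\ge0$ for every $s$, which is the
claim about step (b).

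We turn to convergence. On $\cS$ we have $q^{(k)}/r^{(k)}=p/P_k$. Hence, for every input PMF $s$
and every $k\ge1$,
\begin{align}
\E_s\log\frac{q^{(k)}}{q^{(k-1)}}
&=\E_s\log\frac{p}{P_k}-\E_s\log\frac{q^{(k-1)}}{r^{(k)}}\nonumber\\
&\stackrel{\text{(i)}}{=}I(s)+D(P_s\|P_k)-\cI(r^{(k)},q^{(k-1)})\nonumber\\
&\stackrel{\text{(ii)}}{\ge}I(s)+D(P_s\|P_k)-I(r^{(k)}),\label{step}
\end{align}
where (i) uses (\ref{outdiv}) and Lemma \ref{lemkey}, and (ii) uses (\ref{postdiv}). For $k\ge2$
and $s=r^{(k-1)}$, the left side is at most $0$ by (\ref{postdiv}), so
$I(r^{(k-1)})\le I(r^{(k)})$.

Now fix $s$ and add (\ref{step}) over $k=1,\dots,K$. The left side telescopes, and $q^{(K)}\le1$,
so
\begin{align}
\sum_{k=1}^K\Big[I(s)+D(P_s\|P_k)-I(r^{(k)})\Big]
\le\E_s\log\frac{q^{(K)}}{q^{(0)}}\le\beta.\label{sum}
\end{align}
If $s$ achieves $C_n$, each of the $K$ terms is at least $nC_n-I(r^{(K)})\ge0$. This proves
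(\ref{rate}).
\end{IEEEproof}

Inequality (\ref{sum}) holds for all $s$, and not only for maximizers. For this reason it also
controls the upper bound.

\begin{theorem}\label{Thup}
Every input PMF $r$ satisfies $C_n\le I_U(r)$, with equality if $r$ achieves $C_n$. In
particular, $C_n=\min_rI_U(r)$. Moreover, $I_U(r^{(k)})\to C_n$, so Algorithm \ref{alg} stops for
every $\epsilon>0$, and its output is within $\epsilon$ of $C_n$.
\end{theorem}

The proof is in the Appendix.

\section{Conclusions}

The backward step of Naiss and Permuter makes the mean of $\log(q/r)$ independent of the input
PMF. For $n=1$ this is immediate from the normalization in the BAA, and it is all that Arimoto's
argument needs from the input update. For general $n$ it follows by changing one factor of the
input PMF at a time. Convergence of both bounds then comes from the single inequality
(\ref{step}). In particular, from the uniform starting point, $I_L(k)$ is within $\epsilon$ of
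$C_n$ as soon as $k\ge(\log|\cX|)/\epsilon$, whatever the channel, block length, delay and
feedback function. The cost of one iteration is unchanged, and is exponential in $n$.

\appendix[Proof of Theorem \ref{Thup}]

Lemma \ref{lemU} writes $I_U$ as a maximum over input PMFs. It is ordinary backward induction, and
one direction of it is the computation in \cite[Lemmas 8 and 9]{NP}. Tightness is then read off
(\ref{sum}). Call an input PMF \emph{deterministic} if its factors take only the values $0$ and
$1$. There are finitely many such PMFs.

\begin{lemma}\label{lemU}
For every input PMF $r$,
\begin{align*}
nI_U(r)=\max_s\big[I(s)+D(P_s\|P_r)\big]\in[0,\infty],
\end{align*}
and the maximum is attained by a deterministic $s$.
\end{lemma}

\begin{IEEEproof}
Let $g(x^n,z^{n-d})\in(-\infty,\infty]$ be the innermost sum in (\ref{IU}). Since $s$ depends on
$y^n$ only through $z^{n-d}$, identity (\ref{outdiv}) gives
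\begin{align*}
I(s)+D(P_s\|P_r)=\sum_{x_1}s_1\cdots\sum_{x_d}s_d\sum_{z_1}\sum_{x_{d+1}}s_{d+1}\cdots
\sum_{z_{n-d}}\sum_{x_n}s_n\;g(x^n,z^{n-d}).
\end{align*}
Bound each average $\sum_{x_i}s_i$ by $\max_{x_i}$, from the inside out. The result is $nI_U(r)$.
The variables to the left of $\sum_{x_i}$ are exactly those of $h_i$, so we may take
$s(\cdot|h_i)$ to be a point mass at a maximizing $x_i$. This choice gives equality at every step.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{Thup}]
Lemma \ref{lemU} and $D\ge0$ give $I_U(r)\ge C_n$ for every $r$.

Let $r^*$ be any input PMF that achieves $C_n$, and put $P^*=P_{r^*}$. With $s=r^*$, inequality
(\ref{sum}) gives $\sum_kD(P^*\|P_k)\le\beta$. Hence $P_k\to P^*$, by Pinsker's inequality
$\|P-Q\|_1^2\le2D(P\|Q)$ (in nats).

Now let $s$ be arbitrary. Since $I(r^{(k)})\le nC_n$, inequality (\ref{sum}) gives
\begin{align*}
\frac1K\sum_{k=1}^K\big[I(s)+D(P_s\|P_k)\big]\le nC_n+\frac\beta K.
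\end{align*}
On a finite alphabet, $Q\mapsto D(P_s\|Q)$ is continuous as a map into $[0,\infty]$. The terms on
the left therefore tend to $I(s)+D(P_s\|P^*)$, and so do their averages. Thus
\begin{align*}
\lim_{k\to\infty}\big[I(s)+D(P_s\|P_k)\big]=I(s)+D(P_s\|P^*)\le nC_n.
\end{align*}
Take the maximum over the finitely many deterministic $s$. By Lemma \ref{lemU},
\begin{align*}
\lim_{k\to\infty}I_U(r^{(k)})=I_U(r^*)\le C_n,
\end{align*}
and equality holds by the first line of the proof. Finally, $I_L(k)\le C_n\le I_U(r^{(k)})$ for
all $k$, and both bounds tend to $C_n$. This proves the claims about the stopping rule.
\end{IEEEproof}

\end{document}
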